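\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\sech}{sech}

\title{A short proof of three criteria for upper bounds\\ on the number of limit cycles in Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Chen and Tang bounded the number of limit cycles of a generalized
Li\'enard system in one potential well by one or by two, under shape
conditions on the quotient of the damping by the restoring force. We give a
short proof of their two uniqueness criteria and of their two-cycle criterion,
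without additional hypotheses. Uniqueness comes from a single crossing
argument. For the bound of two, we parametrize a half-orbit by the primitive
of its integrating factor. The second-order information on the half-return
map then becomes a linear functional of that factor, and the central
inequality follows from Sturm's separation theorem. The upper bounds for
classical Li\'enard systems of degrees four and five are corollaries.
\end{abstract}

\section{Introduction}
Since the work of Li\'enard~\cite{Lienard} and of Levinson and
Smith~\cite{LS}, many conditions on $f$ and $g$ have been found that limit the
number of isolated periodic solutions of $\ddot x+f(x)\dot x+g(x)=0$. Most of
them give uniqueness and are proved by comparing orbit arcs, often in the
potential coordinate of Filippov~\cite{Filippov}; see for instance
Zhang~\cite{Zhang}.

For $g(x)=x$ and a polynomial primitive $F$ of $f$ of degree $n$, Lins, de Melo
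and Pugh~\cite{LMP} conjectured the bound $\lfloor(n-1)/2\rfloor$. It is false
for $n\ge6$~\cite{DPR,DD}. Rychkov~\cite{Rychkov} proved it for odd quintics,
and Li and Llibre~\cite{LL} proved it for $n=4$. The case $n=5$ is the subject
of a recent preprint of OpenAI~\cite{OpenAI}, which describes a half-orbit by
its half-width and midpoint and fits a quadratic model to these data. Cao, Chen
and Tang~\cite{CCT} use the same framework to obtain criteria for general
restoring forces, finite potential wells and coefficients of low regularity.

In both~\cite{OpenAI} and~\cite{CCT}, the bound of two depends on an inequality
for the quadratic model. Its proof there combines a determinant transport
equation, a Riccati linearization, a Schwarzian identity and a case analysis of
rational functions of the endpoints. The purpose of this paper is to prove the
criteria without these computations.

We consider
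\begin{equation}\label{system}
 \dot x=y-F(x),\qquad \dot y=-g(x),\qquad (x,y)\in S=I\times\R,
\end{equation}
where $I$ is an open interval containing $0$, and we always assume
\[
 F,g\in C(I),\qquad F(0)=g(0)=0,\qquad xg(x)>0\quad(x\ne0).
\]
The potential $G(x)=\int_0^xg$ has two inverse branches $x_\pm$, defined on
intervals $[0,U_\pm)$ with $0<U_\pm\le\infty$. Put $\phi_\pm=F\circ x_\pm$. If
$F$ is $C^1$ off zero, then
\[
 k_\pm:=\phi_\pm'=(F'/g)\circ x_\pm .
\]
Periodic orbits are nonconstant and contained in $S$. A limit cycle is an
isolated periodic orbit, hyperbolic or not. The following three theorems are
due to Cao, Chen and Tang.

\begin{theorem}\label{unique}
Suppose that, for some $K\in\R$, the function $\phi_+-Ku^2/2$ is strictly convex
and $\phi_--Ku^2/2$ is strictly concave. Then \eqref{system} has at most one
periodic orbit. Its return map is $C^1$, with multiplier in $(0,1)$. If convexity
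and concavity are exchanged, the bound is the same and the multiplier exceeds one.
\end{theorem}

This is \cite[Theorem~1.6]{CCT}. It contains \cite[Theorem~1.1]{CCT}, where $F$
is $C^1$ off zero and $F'/g-KG$ is strictly increasing on both sides of zero, or
strictly decreasing on both.

\begin{theorem}\label{two}
Let $F$ be $C^1$ off zero. If one of $k_+,k_-$ is convex and the other is
concave, not necessarily strictly, then \eqref{system} has at most two limit
cycles.
\end{theorem}

This is \cite[Theorem~1.3]{CCT}, the deepest of the three statements.

\begin{theorem}\label{intercept}
Let $F$ be $C^1$ off zero, with $k_\pm(u)\to\mp\infty$ as $u\to0^+$. Suppose that,
for some $d\in\R$, the function $(k_+-d)/u$ is strictly increasing and $(k_--d)/u$
is strictly decreasing. Then \eqref{system} has at most one periodic orbit, and its
multiplier lies in $(0,1)$. If the roles of $k_+$ and $k_-$ are exchanged, the bound
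is the same and the multiplier exceeds one.
\end{theorem}

This contains \cite[Theorem~1.5]{CCT}, whose condition on the sign of $F'(0)$
implies the two limits. Reversing time and the sign of $y$ replaces $F$ by $-F$,
so each theorem needs to be proved for only one of its two alternatives. The
weak-damping, perturbation and parameter-family criteria of~\cite{CCT} are not
considered here.

The half-width coordinates, the angular equations, and the idea of transporting a
quadratic fit along a half-orbit come from~\cite{OpenAI}. We follow~\cite{CCT} in
treating corners by dominated convergence and convex slopes by smoothing. The
comparison of translated profiles, which we use in a mean value form, appears
in~\cite{OpenAI}. Chen, Lu, Wang and Zhang~\cite{CLWZ} apply it directly to the two
half-orbits of a trinomial system. Everything we need from these papers is proved
again below.

The main new ingredient is the formula in Lemma~\ref{linear}, which reduces the
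model inequality to the sign of one function (Proposition~\ref{model}). There are
two further savings. The crossing argument of Lemma~\ref{crossing} replaces the
reference characteristics of~\cite{OpenAI,CCT}. It also produces the fit for every
arc that actually occurs, so we need neither the range of the fitting map, nor
Taylor expansions of the fit, nor its limit on the axis.

Sections~\ref{sec:unique}, \ref{sec:two} and~\ref{sec:intercept} prove the three
theorems in order. Section~\ref{sec:applications} treats classical polynomial
systems.

\section{Proof of the common-curvature criterion}\label{sec:unique}
We first set up coordinates for half-orbits and then compare two half-orbits with
common endpoints.

A \emph{profile} is a continuous function $\phi$ on $[0,U)$ with $\phi(0)=0$ which,
on $(0,U)$, is a primitive of a locally bounded function $k$ with at most countably
many discontinuities. In each of the three theorems, $\phi_\pm$ are profiles.
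Consider
\begin{equation}\label{arc}
 u_y=\phi(u)-y .
\end{equation}
At a critical point $y_0$ of a positive solution,
\begin{equation}\label{peak}
 u_y=-(y-y_0)+O\bigl((y-y_0)^2\bigr).
\end{equation}
Thus the solution through $(y,u)=(\phi(t),t)$ has the \emph{peak} $t$ as its only
critical value. Since $\phi$ is bounded on $[0,t]$, both branches descend to $u=0$ at
finite ordinates. They are graphs $y=A(h)\le B(h)$ over the heights $0\le h\le t$, and
both solve
\begin{equation}\label{branch}
 Y_h=\frac1{\phi(h)-Y}.
\end{equation}
We call the solution an \emph{arc} if $A(0)<0<B(0)$. For an arc and $0\le h<t$, put
\[
 m=\phi(h)-A>0,\quad n=B-\phi(h)>0,\qquad
 r=\frac{n+m}2,\quad M=\frac{n-m}2,\quad \theta=\frac12\log\frac nm .
\]
Here $r$ is the \emph{half-width} and $M=r\tanh\theta$ is the \emph{midpoint} at base
height $h$. If no height is mentioned, it is zero. The part of an arc above height $h$
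is, after translation, an arc of the profile $\phi(h+\cdot)-\phi(h)$ with endpoints
$-m$ and $n$.

We label the solutions near a given arc by their value $\varepsilon$ at the ordinate of
its peak. Derivatives in $\varepsilon$ and $r$ are taken at fixed base height, while $\D$
is the derivative in $h$ along a fixed arc.

\begin{lemma}\label{arcs}
An arc is determined by its half-width, and the half-widths of arcs form an open,
possibly empty, interval $J_\phi$. At every base height, $m$ and $n$ are $C^1$ functions
of $\varepsilon$ with positive derivatives. With $L=\frac12\log(n_\varepsilon/m_\varepsilon)$,
we have $M_r=\tanh L$ and
\begin{equation}\label{transport}
 \D r=-\frac r{mn},\quad \D M=\frac M{mn}-k(h),\quad
 \D\log m_\varepsilon=\frac1{m^2},\quad \D\log n_\varepsilon=\frac1{n^2}.
\end{equation}
Parametrize the heights of an arc of half-width $r$ by their half-width $s\in(0,r]$,
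called the \emph{level}. Then $t-h\le s^2/2$ and
\begin{equation}\label{angles}
 \frac{dh}{ds}=-\frac{mn}s,\qquad
 \frac{d\theta}{ds}=k(h)-\frac{\sinh2\theta}s,\qquad
 L=\int_0^r\frac{\sinh2\theta}s\,ds .
\end{equation}
The equations containing $k$ hold almost everywhere.
\end{lemma}
\begin{proof}
At positive heights, the difference quotients of $u$ in $\varepsilon$ solve linear equations
with locally bounded coefficients. An arc visits each height at most twice, so these
coefficients converge to $k(u(y))$ for almost every $y$. By dominated convergence,
$u_\varepsilon=\exp\int_{y_0}^yk(u)\,dy$ exists and is continuous. Hence, for $h>0$,
\begin{equation}\label{first}
 m_\varepsilon=\frac{u_\varepsilon(A)}m,\qquad n_\varepsilon=\frac{u_\varepsilon(B)}n,\qquad
 2L=\log\frac mn+\int_A^Bk(u)\,dy .
\end{equation}
The right side of \eqref{branch} is continuous in $h$ and smooth in $Y$ along each branch,
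down to $h=0$. This equation and its variational equation give \eqref{transport} and carry
the $C^1$ dependence and the positivity of $m_\varepsilon,n_\varepsilon$ to the axis. Solutions
with different peaks are nested, so the peaks of arcs form an open interval, on which $r$
increases strictly and continuously.

The first two equations in \eqref{angles}, and $dL/ds=1/m-1/n=\sinh(2\theta)/s$, follow
from \eqref{transport}. By \eqref{peak}, $m/n=1+O(s)$. Thus $\theta=O(s)$, and $L\to0$ at the
peak by \eqref{first}. Finally $mn\le s^2$ gives $t-h\le s^2/2$.
\end{proof}

\begin{proposition}\label{matching}
Let $\phi_\pm$ be profiles such that, for some $C$ and all small $u$, either
$\phi_+\ge-Cu$ and $\phi_-\le Cu$, or $\phi_+\le Cu$ and $\phi_-\ge-Cu$. Then the periodic
orbits of \eqref{system} correspond bijectively to the zeros of
\[
 \Delta=M_+-M_-\quad\text{on the interval}\quad J=J_{\phi_+}\cap J_{\phi_-}.
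\]
Limit cycles give isolated zeros. The return map is $C^1$, with multiplier $e^{2(L_--L_+)}$.
\end{proposition}
\begin{proof}
The energy $E=G(x)+y^2/2$ satisfies $\dot E=-gF$. Near the origin the hypothesis gives
$\dot E\le C'E$ or $\dot E\ge-C'E$. By Gronwall's inequality, a solution through the origin
is constant in one time direction, so no periodic orbit contains the origin.

Since $y$ is strictly monotone in each half-plane, a periodic orbit meets the axis $x=0$. It
does so transversally, because $\dot x=y\ne0$ there. Between consecutive crossings,
$u=G(x)$ as a function of $y$ is an arc of $\phi_+$ or $\phi_-$. Along the arcs of one profile,
$A(0)$ is a $C^1$ function of $B(0)$ with derivative $-e^{-2L}$. The return map to the positive
half-axis is therefore increasing and has the stated derivative. Its periodic points are fixed
points, so the orbit consists of two arcs with the same endpoints.

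Conversely, two such arcs form a periodic orbit. They are traversed in finite time, since
$\dot y\ne0$ off the axis and $\dot x\ne0$ near the endpoints. Arcs depend continuously on $r$,
so a nonisolated zero gives a nonisolated orbit.
\end{proof}

The hypothesis of Proposition~\ref{matching} holds in all three theorems. Indeed, near
$u=0$ one of $k_\pm$ is bounded above and the other is bounded below.

\begin{lemma}\label{mean}
Take an arc of $\phi$ and an arc of $\tilde\phi$ with the same half-width, and let $t_*$ be the
smaller peak.
\begin{enumerate}
\item[\rm(a)] If the arcs have the same endpoints and $\phi>\tilde\phi$ on $(0,h]$, where
$0<h\le t_*$, then $m>\tilde m$ and $n<\tilde n$ at height $h$. In particular, $h<t_*$.
\item[\rm(b)] There is $h\in(0,t_*]$ with $M-\tilde M=\phi(h)-\tilde\phi(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On corresponding branches, \eqref{branch} gives
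\[
 (Y-\tilde Y)_h=\frac{(Y-\tilde Y)-(\phi-\tilde\phi)}{(\phi-Y)(\tilde\phi-\tilde Y)},
\]
with a positive denominator on $[0,t_*)$. In case (a), it follows that $A\le\tilde A$ and
$B\le\tilde B$ on $[0,h]$, which gives the two inequalities. They cannot hold at $t_*$, where
$m=0$ or $\tilde n=0$.

For (b), subtract each midpoint from the corresponding ordinate and profile. This preserves
\eqref{branch} and makes the endpoints equal. The proof of (a) did not use $\phi(0)=0$, so the
difference of the shifted profiles cannot have a strict sign throughout $(0,t_*]$.
\end{proof}

\begin{lemma}\label{crossing}
Take arcs of $\phi$ and $\tilde\phi$ with the same endpoints and half-width $r$. Either of the
following conditions implies $L>\tilde L$.
\begin{enumerate}
\item[\rm(a)] Near every level $s_0\in(0,r]$ at which $\theta=\tilde\theta$, the difference
$k(h(s))-\tilde k(\tilde h(s))$ is bounded above by a negative constant.
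\item[\rm(b)] For some $K$, the function $\phi-Ku^2/2$ is strictly convex and $\tilde\phi-Ku^2/2$
is strictly concave, each on the heights of its arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Under (a), the angular equation shows that $\theta-\tilde\theta$ is strictly decreasing near each
of its zeros. It therefore has only one zero, namely $s=r$, and is positive on $(0,r)$. The
integral in \eqref{angles} gives $L>\tilde L$.

Assume (b), and let $\theta=\tilde\theta$ at a level $s_0$, with heights $h_0$ and $\tilde h_0$.
The parts of the two arcs above these heights have the same endpoints after translation. By
Lemma~\ref{mean}(b), the function
\[
 w\longmapsto\bigl[\phi(h_0+w)-\phi(h_0)\bigr]-\bigl[\tilde\phi(\tilde h_0+w)-\tilde\phi(\tilde h_0)\bigr]
\]
vanishes at some $w>0$. It is strictly convex and also vanishes at $w=0$. Hence
$k(h_0+)<\tilde k(\tilde h_0+)$, where infinite values are allowed at height zero. Convexity and
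concavity give $\limsup_{h\to h_0}k(h)\le k(h_0+)$ and
$\liminf_{h\to\tilde h_0}\tilde k(h)\ge\tilde k(\tilde h_0+)$. Thus (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
At every zero of $\Delta$, Lemma~\ref{crossing}(b) gives $L_+>L_-$. The multiplier is then in
$(0,1)$, and $\Delta'=\tanh L_+-\tanh L_->0$. A $C^1$ function on an interval whose derivative is
positive at all its zeros has at most one zero.
\end{proof}

\section{Proof of the convex--concave criterion}\label{sec:two}
We compare the value of $L_r$ for a given arc with its value for the quadratic profile having the
same $r$, $M$ and $L$.

Until Lemma~\ref{pattern}, all profiles are smooth on $\R$. By Lemma~\ref{arcs}, every half-width
$r>0$ then occurs at every base height, and the data are smooth in $(h,r)$. By the Morse lemma,
$\pm\sqrt{2(t-u)}$ is a smooth coordinate on an arc, and the level is a smooth odd function of it
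with derivative one at the peak. Hence $h(s)$ and $\theta(s)$ are smooth up to $s=0$, jointly with
any parameters in the profile, and the integral in \eqref{angles} can be differentiated in those
parameters. We also use the reflection $(y,\phi)\mapsto(-y,-\phi)$, which changes the signs of $M$,
$L$ and $L_r$.

\subsection{A linear formula for the second variation}
On an arc with base height $h$, define the normalized integrating factor $\rho$ and a new
coordinate $z$ by
\[
 \rho_y=-k(u)\rho,\qquad \int_A^B\rho\,dy=1,\qquad z=-\rho u_y .
\]
Since $u_{yy}=k(u)u_y-1$, we have $z_y=\rho>0$. Thus $z$ vanishes at the peak and runs over an
interval $[-a,b]$, where $a=m\rho(A)$ and $b=n\rho(B)$. By \eqref{first},
\begin{equation}\label{ab}
 a+b=1,\qquad a/b=e^{2L}.
\end{equation}
In particular, \emph{the interval depends only on $L$}. From now on we regard $\rho$ as a function of
$z$, and primes on functions of $z$ are $z$-derivatives. Then $u'=-z/\rho^2$, and
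\begin{equation}\label{emden}
 \rho'=-k(u),\qquad \rho''=\phi''(u)\,\frac z{\rho^2}.
\end{equation}
For a smooth function $f$ on $[-a,b]$ with $f''(0)=0$, put
\begin{equation}\label{Psi}
 \Psi f(z)=\int_0^z\frac{f''(\zeta)}\zeta\,d\zeta-\frac{f'(z)}z-\frac{f(z)}{z^2},
 \qquad\text{so that}\qquad (\Psi f)'=\frac{2f}{z^3}\quad(z\ne0).
\end{equation}
The increment of $\Psi f$ over $[-a,b]$ is the Hadamard finite part of $\int 2f/z^3\,dz$.

\begin{lemma}\label{linear}
For every arc of a smooth profile,
\begin{equation}\label{second}
 L_r=\frac bm-\frac an+k(h)+ab\int_A^B\frac{\phi''(u)}\rho\,dy
    =ab\,\bigl[\Psi\rho\bigr]_{-a}^{b}.
\end{equation}
\end{lemma}
\begin{proof}
Multiply the label $\varepsilon$ by a constant so that $u_\varepsilon=1/\rho$ on the given arc. Then
\eqref{first} gives $m_\varepsilon=1/a$, $n_\varepsilon=1/b$, $2r_\varepsilon=1/(ab)$ and
\[
 2L_\varepsilon=\frac1{am}-\frac1{bn}+k(h)\Bigl(\frac1a+\frac1b\Bigr)+\int_A^B\frac{\phi''(u)}\rho\,dy .
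\]
By \eqref{emden} and $dy=dz/\rho$, the right side equals $[\Psi\rho]_{-a}^b$. Divide by $2r_\varepsilon$.
\end{proof}

\subsection{Quadratic fitting}
Let $H(\lambda,\kappa,r)$ be the midpoint of the arc of half-width $r$ of $q(u)=\lambda u+\kappa u^2/2$.
The symbol $\delta$ denotes differentiation along a curve in the $(\lambda,\kappa)$-plane, with $r$ fixed.
In the centered ordinate $\xi=y-M$, the arc solves $u_\xi=q(u)-M-\xi$ with $u(\pm r)=0$. Varying this
equation, multiplying by $\rho$ and integrating gives $\delta M=\int_A^B(\delta q)(u)\rho\,dy$. Hence
\begin{equation}\label{positive}
 H_\lambda>0,\qquad H_\kappa>0 .
\end{equation}

\begin{lemma}\label{fit}
\begin{enumerate}
\item[\rm(a)] The map $(r,\lambda,\kappa)\mapsto(r,M,L)$ is a diffeomorphism onto an open set $\mathcal O$.
Its inverse satisfies $\lambda_M>0$, $\kappa_M<0$ and $\kappa_L>0$.
\item[\rm(b)] For the variation with $\delta\kappa=1$ and $\delta L=0$, there is $s_1\in(0,r)$ such that, at
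fixed level, $\delta\theta>0$ on $(0,s_1)$ and $\delta\theta<0$ on $(s_1,r]$.
\item[\rm(c)] The data $(r,M,L)$ of any arc of a smooth profile lie in $\mathcal O$. The fitted curvature
$\kappa(r,M,L)$ lies between the minimum and the maximum of $\phi''$ on the heights of the arc.
\end{enumerate}
\end{lemma}
\begin{proof}
The part of a quadratic arc above level $s$ is a quadratic arc with base slope $j=\lambda+\kappa h(s)$. Thus
$s\tanh\theta=H(j,\kappa,s)$. Vary this identity and the angular equation at fixed $s$, and eliminate
$\delta j$. This gives
\[
 \frac{d}{ds}\delta\theta=c(s)\,\delta\theta-\frac{H_\kappa}{H_\lambda}\,\delta\kappa,
 \qquad \delta L=2\int_0^r\frac{\cosh2\theta}s\,\delta\theta\,ds,
\]
with $c$ continuous on $(0,r]$.

If $(\delta\lambda,\delta\kappa)=(1,0)$, then $\delta M>0$. The homogeneous equation gives $\delta\theta>0$ at all
levels, so $\delta L>0$. Consequently there is a variation with $\delta\kappa=1$ and $\delta L=0$. For it,
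$\delta\theta$ has negative derivative at each zero and weighted integral zero, which proves (b). In particular
$\delta M<0$, and $\delta\lambda<0$ by \eqref{positive}.

These two variations show that the Jacobian is nonzero. The second gives $\lambda_M>0$ and $\kappa_M<0$, and the
first then gives $\kappa_L>0$. Two quadratic arcs with the same $(r,M,L)$ have the same $\kappa$ by
Lemma~\ref{crossing}(b), and then the same $\lambda$ by \eqref{positive}. This proves (a).

For (c), translate the base to zero and fix $\kappa$. By Lemma~\ref{mean}(b), $H(\lambda,\kappa,r)-M$ is positive for
large positive $\lambda$ and negative for large negative $\lambda$. It therefore vanishes for exactly one $\lambda$,
which is continuous in $\kappa$. By Lemma~\ref{crossing}(b), the value of $L$ for this quadratic arc is too small if
$\kappa<\min\phi''$, and too large if $\kappa>\max\phi''$. Apply the intermediate value theorem.
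\end{proof}

\subsection{The inequality for the quadratic model}
Let $\Sigma(r,M,L)$ be the value of $L_r$ for the quadratic arc with data $(r,M,L)\in\mathcal O$. The next
statement is an equivalent form of the model inequality of~\cite{OpenAI,CCT}.

\begin{proposition}\label{model}
We have $\Sigma_M\le0$ throughout $\mathcal O$.
\end{proposition}
\begin{proof}
By reflection and continuity we may assume $\kappa>0$. Move along the curve of constant $r$ and $L$, with
$\delta\kappa=1$. Since $\delta M<0$, it suffices to prove $\delta\Sigma>0$. The interval $[-a,b]$ is fixed by
\eqref{ab}. Let $\sigma=\delta\rho$, taken at fixed $z$. Then \eqref{emden} and \eqref{second} give
\begin{equation}\label{sigma}
 \sigma''=\frac z{\rho^3}\,(\rho-2\kappa\sigma),\qquad \delta\Sigma=ab\,\bigl[\Psi\sigma\bigr]_{-a}^b .
\end{equation}
Put $\gamma=\rho-z\rho'$. We have $\gamma(0)>0$ and $\gamma'=-\kappa z^2/\rho^2$, so $\gamma$ is strictly decreasing.

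\smallskip
\emph{Step 1: $\sigma(-a)<0<\sigma(b)$, and $\sigma$ vanishes on both sides of $0$.}
Let $z_-(s)<0<z_+(s)$ be the two points of level $s$. Along either branch, the derivative of $\log|z|$ with respect
to height is $-1/u_y^2$. Hence $d\log|z_\pm|/ds=e^{\mp2\theta}/s$. Since $z_\pm(r)$ are fixed,
\[
 \delta\log|z_\pm(s)|=\pm2\int_s^r e^{\mp2\theta}\,\delta\theta\,\frac{d\varsigma}\varsigma .
\]
Varying the identities $\rho(z_+)=z_+/n$ and $\rho(z_-)=|z_-|/m$ gives
\[
 \sigma(z_+)=\gamma\,\delta\log z_+-\rho\,\frac{\delta n}n,\qquad
 \sigma(z_-)=\gamma\,\delta\log|z_-|-\rho\,\frac{\delta m}m,
\]
where $\delta n=-\delta m$ has the sign of $\delta\theta$. At $s=r$ we obtain the stated endpoint signs.

By Lemma~\ref{fit}(b), $\delta\log z_+<0$ at $s_1$, and $\delta n>0$ on $(0,s_1)$. If $\delta\log z_+$ vanishes at some
level in $(0,s_1)$, then $\sigma(z_+)<0$ at that level. Otherwise it is negative throughout $(0,s_1)$, and $\sigma(z_+)<0$
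for small $s$ because $\gamma(0)>0$. Thus $\sigma$ takes a negative value on $(0,b)$. With all signs reversed, the same
argument gives a positive value on $(-a,0)$. The first zero $z_1$ and the last zero $z_2$ of $\sigma$ therefore satisfy
\[
 -a<z_1<0<z_2<b .
\]

\emph{Step 2: $\sigma''/z>0$ on $[z_1,z_2]$.}
Put $\chi=\rho-3\kappa\sigma$. Direct differentiation shows that $\chi$ and $\gamma$ both solve
\[
 w''+2\kappa z\rho^{-3}w=0 .
\]
Step~1 gives $\chi(-a)>0$. Moreover $\chi'(-a)=\chi'(b)$, because $\rho'=-\lambda$ at both endpoints of every
quadratic arc.

We claim that $\chi$ has at most one zero in $[-a,b]$. Otherwise, by Sturm's separation theorem, it has exactly two,
and the only zero of $\gamma$ lies between them. Then $\chi(b)\ge0$ and $\gamma(-a)>0>\gamma(b)$. The constant Wronskian
$W=\chi'\gamma-\chi\gamma'$ is negative, as one sees at the first zero of $\chi$. At both endpoints we obtain
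$\chi'\gamma=W+\chi\gamma'<0$. Hence $\chi'(-a)<0<\chi'(b)$, a contradiction.

Zeros of $\chi$ are simple, and $\chi$ is positive at $-a$ and at $z_2$. By the claim, $\chi>0$ on $[-a,z_2]$. There
$\rho-2\kappa\sigma=(\rho+2\chi)/3>0$, as required.

\smallskip
\emph{Step 3.}
On $[-a,z_1)$ and on $(z_2,b]$ we have $(\Psi\sigma)'=2\sigma/z^3>0$. On the remaining interval, one integration by
parts using $\sigma(z_1)=\sigma(z_2)=0$ gives
\[
 \bigl[\Psi\sigma\bigr]_{z_1}^{z_2}
 =\int_{z_1}^{z_2}\frac{\sigma''}z\,dz-\frac{\sigma'(z_2)}{z_2}+\frac{\sigma'(z_1)}{z_1}
 =\int_{z_1}^{z_2}\frac{\sigma''}z\,\frac{(z-z_1)(z_2-z)}{|z_1|\,z_2}\,dz>0 .
\]
All three contributions to $\delta\Sigma$ in \eqref{sigma} are positive.
\end{proof}

\subsection{Shape comparison and the count}
\begin{lemma}\label{shape}
If $\phi'''\ge0$, then $L_r\ge\Sigma(r,M,L)$ for every arc. If $\phi'''\le0$, the opposite inequality holds.
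\end{lemma}
\begin{proof}
By reflection it suffices to treat $\phi'''\ge0$. Follow a fixed arc as its base $h$ rises to its peak $t$. We have
$m_\varepsilon=2br_\varepsilon$, $n_\varepsilon=2ar_\varepsilon$ and $\D L=(n^{-2}-m^{-2})/2$. Differentiating the last
identity in $\varepsilon$ and using \eqref{transport}, we find
\begin{equation}\label{DLr}
 \D r_\varepsilon=\beta r_\varepsilon,\qquad
 \D L_r=-\beta L_r+\frac{2b}{m^3}-\frac{2a}{n^3},\qquad \beta=\frac b{m^2}+\frac a{n^2}.
\end{equation}
The coefficients depend only on $(r,M,L)$.

Evaluate $\lambda$, $\kappa$ and $\Sigma$ at the data of the arc, and put $e=k(h)-\lambda$. Along a quadratic arc,
$\D\lambda=\kappa$, and $\Sigma$ satisfies the equation for $L_r$ in \eqref{DLr}. By \eqref{transport}, the velocity of our
arc in $\mathcal O$ is that of the quadratic arc through the same point, plus $-e\,\partial_M$. The chain rule gives
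\begin{equation}\label{errors}
 \D e=\phi''(h)-\kappa+\lambda_Me,\qquad
 \D\bigl[r_\varepsilon(L_r-\Sigma)\bigr]=r_\varepsilon\,e\,\Sigma_M .
\end{equation}

Both $e$ and $r_\varepsilon(L_r-\Sigma)$ tend to zero as $h\to t$. Indeed, $\kappa$ stays bounded by Lemma~\ref{fit}(c). By
Lemma~\ref{mean}(b) and Rolle's theorem, $k(h+w)=\lambda+\kappa w$ for some $0<w<r^2/2$, so $e=O(r^2)$. The slopes on the arc
and on its quadratic fit are therefore bounded, and $1/\rho=O(r)$ on both. The first expression in \eqref{second} gives
$L_r-\Sigma=O(r^2)$, while $r_\varepsilon=O(1/r)$ by \eqref{first}.

Since $\phi''$ is nondecreasing, Lemma~\ref{fit}(c) gives $\phi''(h)\le\kappa$. Thus $\D e\le\lambda_Me$ with $\lambda_M>0$. A
negative value of $e$ would keep decreasing as $h$ rises, so $e\ge0$. By Proposition~\ref{model} and \eqref{errors}, the function
$r_\varepsilon(L_r-\Sigma)$ is nonincreasing in $h$. Its limit at the peak is zero, so it is nonnegative.
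\end{proof}

\begin{lemma}\label{pattern}
Let $\phi_\pm$ be any profiles with $k_+$ convex and $k_-$ concave. There are no $r_1<r_2<r_3$ in $J$ with
$\Delta(r_1)<0$, $\Delta(r_2)>0$ and $\Delta(r_3)<0$.
\end{lemma}
\begin{proof}
Suppose first that the profiles are smooth on $\R$, with $\phi_+'''\ge0\ge\phi_-'''$. Let
$\kappa_\pm(r)=\kappa(r,M_\pm(r),L_\pm(r))$ be their fitted curvatures at base height zero. For a quadratic profile the fitted
curvature is constant and $L_r=\Sigma$. Hence the chain rule gives
\[
 \frac{d\kappa_\pm}{dr}=\kappa_L\,\bigl(L_{\pm,r}-\Sigma(r,M_\pm,L_\pm)\bigr).
\]
By Lemmas~\ref{fit}(a) and~\ref{shape}, $\kappa_+$ is nondecreasing and $\kappa_-$ is nonincreasing.

If the sign pattern occurred, there would be zeros $r'<r''$ of $\Delta$ with $\Delta>0$ between them. Then $L_+\ge L_-$ at $r'$ and
$L_+\le L_-$ at $r''$. Lemma~\ref{crossing}(b), applied to the fitted quadratics, gives $\kappa_+\ge\kappa_-$ at $r'$ and
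$\kappa_+\le\kappa_-$ at $r''$. Both curvatures therefore equal the same constant on $[r',r'']$. On this interval $(M_\pm,L_\pm)$ solve
\[
 M_r=\tanh L,\qquad L_r=\Sigma(r,M,L).
\]
Their initial values agree, since by \eqref{positive} the two fits at $r'$ coincide. Thus $\Delta=0$ on $[r',r'']$, a contradiction.

In general, let $T$ be the peak of the arc of $\phi_+$ with half-width $r_3$. For small $\eta>0$, restrict $k_+(\cdot+\eta)$ to $[0,T]$,
extend it to $\R$ by supporting lines, mollify, and integrate from zero. This gives smooth profiles with nonnegative third derivative
that approximate $\phi_+(\cdot+\eta)-\phi_+(\eta)$, and hence $\phi_+$, uniformly on $[0,T]$. By Lemma~\ref{mean}(b), their midpoints at
$r_1,r_2,r_3$ converge to those of $\phi_+$. Treat $\phi_-$ in the same way. The strict sign pattern would then occur for smooth profiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
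Let $k_+$ be convex and $k_-$ concave. Three limit cycles would give isolated zeros $r_1<r_2<r_3$ of $\Delta$. Replace $\phi_+$ by
$\phi_++\eta u$, which preserves the convexity of $k_+$, and denote the new midpoint difference by $\Delta_\eta$. By continuous
dependence, it is defined on $[r_1,r_3]$ for small $|\eta|$. By Lemma~\ref{mean}(b), $\Delta_\eta-\Delta$ has the strict sign of $\eta$
and is $O(\eta)$ there.

If $\Delta$ is positive somewhere in $(r_1,r_3)$, a small $\eta<0$ contradicts Lemma~\ref{pattern}. Otherwise $\Delta$ is negative at
points on both sides of the isolated zero $r_2$, and a small $\eta>0$ contradicts the same lemma.
\end{proof}

\section{Proof of the common-intercept criterion}\label{sec:intercept}
This criterion needs only the crossing argument and \eqref{positive}. We place one quadratic arc between the two half-orbits.

\begin{proof}[Proof of Theorem~\ref{intercept}]
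Put $T_\pm=(k_\pm-d)/u$. Take a zero $r$ of $\Delta$, with common midpoint $M$ and peaks $t_\pm$, and let $q=du+Ku^2/2$. If
$K>T_+(t_+)$, then $q>\phi_+$ on $(0,t_+]$. If $K<T_-(t_-)$, then $q<\phi_-$ on $(0,t_-]$. By Lemma~\ref{mean}(b) and continuity, we can
choose $K$ with $H(d,K,r)=M$. We shall prove $L_+>L_q$. Reflection then gives $L_q>L_-$, and the proof ends as for Theorem~\ref{unique}.

We check condition (a) of Lemma~\ref{crossing} for $\phi_+$ and $q$. At $s_0=r$ it holds because $k_+\to-\infty$. Suppose that the angles
agree at a level $s_0<r$, with height $h$ on the arc of $\phi_+$ and height $\tilde h$ on that of $q$. By continuity, it suffices to show
\begin{equation}\label{slopes}
 k_+(h)<d+K\tilde h .
\end{equation}
If $T_+(h)\ge K$, then $k_+(u)-Ku=d+u(T_+(u)-K)$ is strictly increasing for $u\ge h$. The difference of the translated profiles is
strictly convex, and \eqref{slopes} follows as in the proof of Lemma~\ref{crossing}(b).

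If $T_+(h)<K$, then $q>\phi_+$ on $(0,h]$. By Lemma~\ref{mean}(a), the arc of $q$ has its peak above $h$, and $m_q>m_+$ and $n_q<n_+$ at
height $h$. Let $s$ be the half-width of the arc of $q$ at that height. The two inequalities say that the midpoint of the arc of $\phi_+$
at height $h$ exceeds $H(d+Kh,K,s)+|s-s_0|$. That midpoint equals $H(d+K\tilde h,K,s_0)$. Since $|H_r|<1$, we obtain
\[
 H(d+K\tilde h,K,s_0)>H(d+Kh,K,s_0).
\]
By \eqref{positive}, $d+K\tilde h>d+Kh>k_+(h)$, which is \eqref{slopes}.
\end{proof}

\section{Application to classical Li\'enard systems}\label{sec:applications}
The three criteria cover all sign patterns of the odd coefficients in degree at most five. We thus recover the theorem of Li and
Llibre~\cite{LL} and the upper bound of~\cite{OpenAI}.

\begin{corollary}
Let $g(x)=x$ and let $F$ be a real polynomial. If $\deg F\le5$, then \eqref{system} has at most two limit cycles. If $\deg F\le4$, it has at
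most one, and that cycle is hyperbolic.
\end{corollary}
\begin{proof}
After translating $y$, write $F=a_1x+\dots+a_5x^5$. Then
\[
 k_\pm(u)=2a_2+8a_4u\pm\bigl[a_1(2u)^{-1/2}+3a_3(2u)^{1/2}+5a_5(2u)^{3/2}\bigr],
\]
and Proposition~\ref{matching} applies. If $a_1=a_3=a_5=0$, then $\Delta\equiv0$ and there is no limit cycle. Otherwise, replacing $F$ by
$-F$ if necessary, assume that the highest nonzero odd coefficient is positive.

If $a_1,a_3\ge0$, then $\phi_+>\phi_-$, so $\Delta>0$ by Lemma~\ref{mean}(b). If $a_1<0\le a_3$, Theorem~\ref{unique} applies with $K=8a_4$.
These cases exhaust $\deg F\le4$. If $a_1,a_3<0$, Theorem~\ref{intercept} applies with $d=2a_2$. Finally, if $a_3<0\le a_1$, then $k_+$ is
convex and $k_-$ is concave, and Theorem~\ref{two} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CCT} C.~Cao, H.~Chen, Y.~Tang, New criteria for upper bounds on the number of limit cycles in Li\'enard systems, arXiv:2610.30417 (2026).
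\bibitem{CLWZ} H.~Chen, Y.~Lu, Q.~Wang, R.~Zhang, Uniqueness of limit cycles in a class of classical trinomial Li\'enard systems, arXiv:2611.19873 (2026).
\bibitem{DD} P.~De Maesschalck, F.~Dumortier, Classical Li\'enard equations of degree $n\ge6$ can have $[(n-1)/2]+2$ limit cycles, J. Differential Equations 250 (2011) 2162--2176.
\bibitem{DPR} F.~Dumortier, D.~Panazzolo, R.~Roussarie, More limit cycles than expected in Li\'enard equations, Proc. Amer. Math. Soc. 135 (2007) 1895--1904.
\bibitem{Filippov} A.~F.~Filippov, A sufficient condition for the existence of a stable limit cycle for an equation of the second order, Mat. Sb. 30 (1952) 171--180.
\bibitem{LS} N.~Levinson, O.~K.~Smith, A general equation for relaxation oscillations, Duke Math. J. 9 (1942) 382--403.
\bibitem{LL} C.~Li, J.~Llibre, Uniqueness of limit cycles for Li\'enard differential equations of degree four, J. Differential Equations 252 (2012) 3142--3162.
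\bibitem{Lienard} A.~Li\'enard, \'Etude des oscillations entretenues, Rev. G\'en. \'Electr. 23 (1928) 901--912, 946--954.
\bibitem{LMP} A.~Lins, W.~de Melo, C.~C.~Pugh, On Li\'enard's equation, in: Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977, pp.~335--357.
\bibitem{OpenAI} OpenAI, Two limit cycles for quintic Li\'enard systems, preprint dated 24 September 2026, \url{https://github.com/openai/math}.
\bibitem{Rychkov} G.~S.~Rychkov, The maximum number of limit cycles of the system $\dot y=-x$, $\dot x=y-\sum_{i=0}^2a_ix^{2i+1}$ is two, Differ. Uravn. 11 (1975) 390--391.
\bibitem{Zhang} Z.~Zhang, Proof of the uniqueness theorem of limit cycles of generalized Li\'enard equations, Appl. Anal. 23 (1986) 63--76.
\end{thebibliography}
\end{document}
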